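\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathrm{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{conjecture}{Conjecture}

\title{A 2.619-Approximation for Stochastic Single Machine Scheduling with Release Dates and Precedence Constraints, and a $(2+\varepsilon)$-Approximation for Bounded Variability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a $(2+\varepsilon)$-approximation algorithm for minimizing the expected total weighted completion time of stochastic jobs with release dates and precedence constraints on one machine, provided that the coefficients of variation are bounded. This is optimal under a variant of the Unique Games Conjecture. For arbitrary distributions we obtain the ratio $(3+\sqrt5)/2+\varepsilon<2.619$ from the expected processing times alone, and we conditionally rule out every ratio below $1+2/\sqrt3>2.154$. In both settings the best previous guarantee was the factor~$3$ from 1999~\cite{MSU99}.
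\end{abstract}

\section{Introduction}

This paper is about the stochastic scheduling problem written \mbox{$1|\,r_j,\,prec\,|\E[\sum w_jC_j]$} in three-field notation~\cite{GLLRK79}. An instance consists of jobs $N=\{1,\dots,n\}$ and a partial order~$\prec$ on~$N$. Job~$j$ has a weight $w_j\geq0$, a release date $r_j\geq0$, and a random processing time $P_j\geq0$ with finite mean $p_j>0$. The processing times are independent, and $P_j$ is learned only by running~$j$. One machine executes the jobs without interruption. It may start job~$k$ once time~$r_k$ is reached and all jobs $j\prec k$ are complete. After raising release dates if necessary, $r_j\leq r_k$ holds whenever $j\prec k$.

A solution is a \emph{policy}, whose decisions may depend on everything observed so far but not on the future~\cite{MRW84}. Its cost is $\E[\sum_jw_jC_j]$, where $C_j$ is the completion time of~$j$, and $\OPT$ is the infimum of the cost over all policies. A $\rho$-approximation algorithm runs in deterministic polynomial time and outputs a policy of cost at most $\rho\cdot\OPT$ that can itself be executed in polynomial time. The numbers $w_j,r_j,p_j$ are rational, and we write $p(S)=\sum_{j\in S}p_j$ and $w(S)=\sum_{j\in S}w_j$. An instance has \emph{variability at most~$\Delta$} if $\mathrm{Var}[P_j]\leq\Delta p_j^2$ for all~$j$. For example, exponential, uniform, and NBUE distributions satisfy this with $\Delta=1$.

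\paragraph{Complexity.}
The case $\Delta=0$ is the deterministic problem. Even without release dates it admits no ratio below~$2$ under the variant of the Unique Games Conjecture due to Bansal and Khot~\cite{BK09}. Bazzi and Norouzi-Fard~\cite{BN15} propose a hypothesis that extends the underlying hardness result from bipartite to layered graphs; we state it in Section~\ref{sec:hardness}.

\paragraph{Policies and lists.}
Nothing is learned while the machine is idle. It therefore suffices to consider policies that select the next job at each completion time and start it as early as its release date permits. If the jobs end up being processed in the order $1,\dots,n$, then
\begin{equation}\label{eq:max}
C_j=\max_{\ell\leq j}\Bigl(r_\ell+\sum_{k=\ell}^jP_k\Bigr).
\end{equation}
A \emph{list policy} fixes the order in advance. Formula~\eqref{eq:max} shows why deterministic guarantees do not carry over. A job that is usually very short and occasionally very long rarely fills the time until the next release date, yet it delays its followers by its full mean. Waiting time and expected work then add up instead of overlapping.

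\paragraph{Known techniques and results.}
For deterministic jobs, list scheduling based on a linear programming (LP) relaxation gives the ratio~$3$; see Hall, Schulz, Shmoys, and Wein~\cite{HSSW97}. Better ratios were obtained with $\alpha$-points, the times at which jobs have received an $\alpha$-fraction of their processing in some auxiliary schedule~\cite{PSW98,GQSSW02}. Schulz and Skutella~\cite{SS97} stretch a time-indexed LP solution by a random factor and reach $e+\varepsilon$. Skutella~\cite{Sku16} reaches $2.542$ by first meeting the LP values preemptively on a faster machine and then returning to regular speed via $\alpha$-points. Sitters and Yang~\cite{SY18} achieve $2+\varepsilon$ with a decomposition into instances that live on a single time scale.

For stochastic jobs, M\"ohring, Schulz, and Uetz~\cite{MSU99} give list policies with ratio~$2$ without release dates and ratio~$3$ with release dates. To our knowledge the latter has not been improved since, not even for exponential distributions. Skutella and Uetz~\cite{SU05} extend the approach to parallel machines. Without precedence constraints, Schulz~\cite{Sch08} and J\"ager~\cite{Jae23} obtain better ratios from job-dependent $\alpha$-points in a preemptive schedule for the expected processing times. Recent approximation schemes and hardness results~\cite{Hwa26,MPUZ26} concern parallel machines without precedence constraints.

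\paragraph{Our contribution.}
Let $\phi=(1+\sqrt5)/2$. We prove three results.
(i)~For arbitrary distributions there is a $(1+\phi+\varepsilon)$-approximation algorithm. The main step is to show that the deterministic time-indexed LP with precedence constraints is a lower bound on every adaptive policy; see Sections~\ref{sec:bound} and~\ref{sec:list}.
(ii)~For bounded variability there is a $(2+\varepsilon)$-approximation algorithm, which matches the lower bound of~\cite{BK09}. It uses the two-step scheme of~\cite{Sku16}, with a random speed and with a decision tree in place of a schedule; see Sections~\ref{sec:fast} and~\ref{sec:slow}.
(iii)~Under the hypothesis of~\cite{BN15}, the bound on the variability cannot be dropped, since the general problem then admits no ratio below $1+2/\sqrt3$; see Section~\ref{sec:hardness}.
The exact threshold for unbounded variability remains open and is discussed in Section~\ref{sec:conclusion}.

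\section{A deterministic lower bound on adaptive policies}
\label{sec:bound}

Scale time so that all $p_j$ and $r_j$ are integers, and call the interval $(s-1,s]$ \emph{slot~$s$}. For $R\subseteq N$ and an integer $t\geq0$, a \emph{fractional schedule for $(R,t)$} assigns to each $j\in R$ an integer random variable $X_j$ with finite support such that
\begin{align}
&X_j>\max\{t,r_j\}&&\text{for all $j\in R$,}\label{eq:rel}\\
&\Pr[X_j\leq s]\geq\Pr[X_k\leq s]&&\text{for all $j\prec k$ in $R$ and all $s$,}\label{eq:prec}\\
&\textstyle\sum_{j\in R}p_j\Pr[X_j=s]\leq1&&\text{for all $s$.}\label{eq:cap}
\end{align}
The left-hand side of~\eqref{eq:cap} is the \emph{load} of slot~$s$. Let $V_R(t)$ be the infimum of $\sum_{j\in R}w_j\E[X_j]$ over all fractional schedules for $(R,t)$. This is the preemptive time-indexed relaxation~\cite{DW90,SS97} for processing times~$p_j$. Without precedence constraints it is known to bound the stochastic optimum~\cite{Sch08,Jae23}, because it is then equivalent to an LP in mean busy times. Constraints~\eqref{eq:prec} involve entire distributions and require a different argument.

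\begin{lemma}\label{lem:convex}
For all $R\subseteq N$ and integers $t\geq1$ we have $2V_R(t)\leq V_R(t-1)+V_R(t+1)$.
\end{lemma}

\begin{proof}
Take fractional schedules $X^-$ for $(R,t-1)$ and $X^+$ for $(R,t+1)$, and put $M_j:=\frac12(\E[X_j^-]+\E[X_j^+])$. We construct a fractional schedule for $(R,t)$ with means~$M_j$. For $J\subseteq R$, constraints~\eqref{eq:rel} and~\eqref{eq:cap} give $\sum_{j\in J}p_j\E[X_j^\pm]\geq\sum_{i=1}^{p(J)}(t\pm1+i)$. Hence
\begin{equation}\label{eq:means}
\sum_{j\in J}p_jM_j\geq\sum_{i=1}^{p(J)}(t+i).
\end{equation}
Choose an integer $h>t+p(R)$ that exceeds all values of $X^-$ and $X^+$. The fractional schedules for $(R,t-1)$ with means $M_j$ and values at most~$h$ form a polytope. It contains the even mixture of $X^-$ and~$X^+$. Let $X$ minimize $\sum_j\E[X_j^2]$ over this polytope, and let $B\leq h$ be the first slot after slot~$t$ with load below~$1$.

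\emph{Claim:} No $X_j$ takes values both below and above~$B$.

To see this, let $a_j:=\E[(X_j-B)^+]$ and $b_j:=\E[(B-X_j)^+]$, and let $\lambda>0$ be small. For every~$j$, multiply the probabilities of all values below~$B$ by $1-\lambda a_j$ and those of all values above~$B$ by $1-\lambda b_j$. Put the removed probability on~$B$. The mean changes by $\lambda a_jb_j-\lambda b_ja_j=0$. Only jobs with $a_jb_j>0$ are affected, so~\eqref{eq:rel} is preserved. Only slot~$B$ gains load, so~\eqref{eq:cap} is preserved. For $j\prec k$ we have $a_j\leq a_k$ and $b_j\geq b_k$ by~\eqref{eq:prec}. The first inequality preserves~\eqref{eq:prec} for $s<B$, and the second preserves it for $s\geq B$. Every affected job strictly decreases $\E[(X_j-B)^2]$ and thus $\E[X_j^2]$. By the choice of~$X$ no job is affected, which proves the claim.

Let $J:=\{j:\Pr[X_j<B]>0\}$, and let $L$ be the load of slot~$t$. The jobs in~$J$ carry all the load before slot~$B$ and, by the claim, none after it. Therefore
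\[
\sum_{j\in J}p_j(B-M_j)=L\,(B-t)+\sum_{s=t+1}^{B-1}(B-s).
\]
By~\eqref{eq:means}, the left-hand side is at most $\sum_{i=1}^{p(J)}(B-t-i)\leq\sum_{s=t+1}^{B-1}(B-s)$. Thus $L=0$, and $X$ is a fractional schedule for $(R,t)$.
\end{proof}

Convexity lets us replace processing times by their means one job at a time.

\begin{theorem}\label{thm:bound}
For arbitrary distributions, $V_N(0)\leq\OPT$.
\end{theorem}

\begin{proof}
Extend each $V_R$ to $[0,\infty)$ by linear interpolation. It is convex by Lemma~\ref{lem:convex}. Let $j\in R$ have no predecessor in~$R$, and put $t':=\max\{t,r_j\}+p_j$. Then
\begin{equation}\label{eq:bellman}
V_R(t)\leq w_jt'+V_{R\setminus\{j\}}(t').
\end{equation}
For integer~$t$ this follows by spreading $X_j$ uniformly over the $p_j$ slots ending at~$t'$. It extends to real~$t$ because both sides are affine between consecutive integers.

Now consider any policy at a moment~$t$ at which the machine becomes free and the set~$R$ remains. We show by induction on $|R|$ that, given the history, $\sum_{k\in R}w_kC_k$ has expectation at least $V_R(t)$. Let $j$ be the next job. As $P_j$ is independent of the history, $C_j=\max\{t,r_j\}+P_j$ has conditional mean~$t'$. By induction, the expectation in question is at least $w_jt'+\E[V_{R\setminus\{j\}}(C_j)]$. Jensen's inequality and~\eqref{eq:bellman} complete the proof.
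\end{proof}

\section{List policies for arbitrary distributions}
\label{sec:list}

In this section we round the lower bound of Theorem~\ref{thm:bound} to a list.

\begin{theorem}\label{thm:list}
For every $\varepsilon>0$, a list policy of cost at most $(1+\varepsilon)(1+\phi)V_N(0)$ can be computed from the weights, release dates, expected processing times, and precedence constraints, in time polynomial in the input size and $1/\varepsilon$.
\end{theorem}

As in~\cite{HSSW97}, we pass to a geometric grid. Let $\Gamma$ consist of the powers $1,1+\varepsilon,(1+\varepsilon)^2,\dots$, up to the first one that is at least $\max_jr_j+p(N)$. Consider the following LP of polynomial size, whose variables are the distributions of random variables $Y_j\in\Gamma$ with $Y_j\geq r_j$:
\begin{align}
\min\quad&\textstyle\sum_jw_j\E[Y_j]\notag\\
\text{s.t.}\quad&\Pr[Y_j\leq s]\geq\Pr[Y_k\leq s]&&\text{for all $j\prec k$ and $s\in\Gamma$,}\label{eq:Yprec}\\
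&\textstyle\sum_jp_j\Pr[Y_j\leq s]\leq s&&\text{for all $s\in\Gamma$.}\label{eq:Ycap}
\end{align}
The constraints then hold for all real $s\geq0$. A fractional schedule for $(N,0)$ yields a feasible solution if we cap each $X_j$ at $\max\Gamma$ and round it up to~$\Gamma$. So an optimal solution~$Y$ has value at most $(1+\varepsilon)V_N(0)$.

For $\alpha\in(0,1]$ let $Y_j(\alpha):=\min\{s:\Pr[Y_j\leq s]\geq\alpha\}$. We list the jobs by nondecreasing keys
\[
\kappa_j(\alpha):=\max\{\phi\,r_j,\;Y_j(\alpha)\},
\]
breaking ties according to~$\prec$. This list is feasible by~\eqref{eq:Yprec}. Let $g_j(\alpha)$ be the sum of $p_k$ over all $k$ with $\kappa_k(\alpha)\leq\kappa_j(\alpha)$. No job up to~$j$ in the list is released after $\kappa_j(\alpha)/\phi$. By~\eqref{eq:max}, the list policy thus satisfies
\begin{equation}\label{eq:additive}
\E[C_j]\leq\kappa_j(\alpha)/\phi+g_j(\alpha).
\end{equation}
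The next lemma averages this bound. Li~\cite{Li17} uses a related estimate of the work preceding a job under a uniformly random threshold.

\begin{lemma}\label{lem:list}
Every job~$j$ satisfies $\int_0^1\bigl(\kappa_j(\alpha)/\phi+g_j(\alpha)\bigr)\dd\alpha\leq(1+\phi)\E[Y_j]$.
\end{lemma}

\begin{proof}
Put $G(\gamma):=\int_0^\gamma g_j(\alpha)\dd\alpha$. Fix $\gamma\in(0,1]$ and let $\eta_k:=\Pr[Y_k\leq\kappa_j(\gamma)]$. If $\alpha\leq\gamma$ and job~$k$ is counted in $g_j(\alpha)$, then $Y_k(\alpha)\leq\kappa_j(\gamma)$, that is, $\alpha\leq\eta_k$. Together with~\eqref{eq:Ycap} this gives
\[
\max\{G(\gamma),\,\gamma\,g_j(\gamma)\}\leq\sum_kp_k\eta_k\leq\kappa_j(\gamma).
\]
Let $\beta:=\Pr[Y_j\leq\phi r_j]$. Then $\kappa_j(\alpha)$ equals $\phi r_j$ for $\alpha\leq\beta$ and $Y_j(\alpha)$ for $\alpha>\beta$. Integrating the derivative of $\gamma G(\gamma)$ yields
\[
G(1)=\beta G(\beta)+\int_\beta^1\bigl(G(\gamma)+\gamma g_j(\gamma)\bigr)\dd\gamma\leq\beta\phi r_j+2\int_\beta^1Y_j(\gamma)\dd\gamma.
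\]
The integral in the lemma is therefore at most $(1+\phi)\beta r_j+(2+1/\phi)\int_\beta^1Y_j(\gamma)\dd\gamma$. The lemma follows because $2+1/\phi=1+\phi$ and $r_j\leq Y_j(\gamma)$ for all~$\gamma$.
\end{proof}

The keys change only when $\alpha$ passes one of the $n|\Gamma|$ numbers $\Pr[Y_k\leq s]$. We can thus find an~$\alpha$ that minimizes the weighted sum of the right-hand sides of~\eqref{eq:additive}. By Lemma~\ref{lem:list}, this proves Theorem~\ref{thm:list}. With Theorem~\ref{thm:bound} and a small enough~$\varepsilon$ we obtain a $2.619$-approximation algorithm. No rounding of this relaxation can do better.

\begin{corollary}\label{cor:gap}
The supremum of $\OPT/V_N(0)$ over all instances is $1+\phi$.
\end{corollary}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:list}. For the lower bound, let $m$ be large and $\tau:=1/\phi$ (up to rational approximation). One job has weight~$1$ and release date~$0$. It takes time~$m$ with probability $1/m$ and no time otherwise. There are $m$ further jobs of weight $\tau/m$ and length $1/m^2$, released at $\tau/m,2\tau/m,\dots,\tau$. Processing these upon release and the first job in the remaining time shows that, in these time units, $V_N(0)\leq\frac12+\frac12\tau^2+O(1/m)$.

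Suppose a deterministic policy starts the first job at time~$\sigma$. The jobs released after~$\sigma$ have total weight at least $\tau-\sigma$, and each of them has $\E[C_j]\geq(1-1/m)r_j+1$. The cost is thus at least $\sigma+1+(\tau-\sigma)+\frac12(1-1/m)\tau^2$. The ratio of the two bounds tends to $(2+2\tau+\tau^2)/(1+\tau^2)=1+\phi$.
\end{proof}

\section{Preemptive policies on a faster machine}
\label{sec:fast}

We now turn to bounded variability. From here on we assume that $\Pr[P_j<s]$ can be evaluated for rational~$s$ to any fixed precision in polynomial time. This section and the next prove the following result.

\begin{theorem}\label{thm:main}
For all $\varepsilon>0$ and $\Delta\geq0$ there is a $(2+\varepsilon)$-approximation algorithm for instances of variability at most~$\Delta$. Its running time is a function of $\varepsilon$ and $\Delta$ times a polynomial in the input size.
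\end{theorem}

Call an instance \emph{normalized} if $\max_jr_j\leq1$ and $p(N)\leq1$. The first lemma adapts the decomposition of Sitters and Yang~\cite{SY18}.

\begin{lemma}\label{lem:decomp}
To prove Theorem~\ref{thm:main}, it suffices to find, for every fixed $\eta>0$ and every normalized instance, a policy of cost at most $2\,\OPT+\eta\,w(N)$.
\end{lemma}

\begin{proof}
Solve the LP of Section~\ref{sec:list} on the grid of powers of~$2$, and put $M_j:=\E[Y_j]$. Then $\sum_jw_jM_j\leq2\,\OPT$ and $M_j\geq r_j$, and $j\prec k$ implies $M_j\leq M_k$. By Markov's inequality and~\eqref{eq:Ycap}, $p(\{k:M_k\leq s\})\leq4s$ for all~$s$.

Let $K:=\lceil24/\varepsilon\rceil$. For an offset $c\in\{0,\dots,K-1\}$ and $i\in\mathbb Z$, put $t_i:=2^{c+iK}$ and $N_i:=\{j:t_i\leq M_j<t_{i+1}\}$. As $c$ varies, the number $t_i$ belonging to job~$j$ runs through $K$ distinct powers of~$2$, each at most~$M_j$. We can therefore choose $c$ such that
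\[
\sum_it_iw(N_i)\leq\frac2K\sum_jw_jM_j\leq\frac4K\,\OPT.
\]
Measured in units of $4t_{i+1}$, the instance $N_i$ is normalized. With $\eta:=2^{-K-2}$ we obtain a policy for $N_i$ of cost at most $2\,\OPT(N_i)+t_iw(N_i)$. Run these policies in order of increasing~$i$, which respects~$\prec$. By~\eqref{eq:max}, the classes before $N_i$ end at expected time at most $5t_i$, and they delay each job of $N_i$ by at most this much in expectation. Moreover, $\sum_i\OPT(N_i)\leq\OPT$, since a policy for~$N$ can be run on~$N_i$ by sampling the other processing times and skipping those jobs. The total cost is at most $2\,\OPT+6\sum_it_iw(N_i)\leq(2+\varepsilon)\OPT$.
\end{proof}

Fix a normalized instance~$I$ of variability at most~$\Delta$. Let $m\geq2$ be an integer to be chosen later, and put $\delta:=m^{-3}$. A job is \emph{small} if $p_j\leq\delta$ and \emph{large} otherwise, so there are at most $1/\delta$ large jobs. We define a simplified instance~$I'$, with optimum $\OPT'$, by the processing times
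\[
P'_j:=\begin{cases}p_j&\text{if $j$ is small,}\\
\min\bigl\{\delta^2(\lfloor P_j/\delta^2\rfloor+1),\,1/\delta\bigr\}&\text{if $j$ is large.}\end{cases}
\]
The following lemma is the only place where the bound~$\Delta$ is needed.

\begin{lemma}\label{lem:simplify}
Every policy for one of the instances $I$ and $I'$ yields a policy for the other whose cost is larger by at most $\zeta\,w(N)$, where $\zeta:=4\sqrt{\Delta\delta}+(2+\Delta)\delta$.
\end{lemma}

\begin{proof}
To run a policy for $I'$ on~$I$, compute $P'_j$ from the observed~$P_j$. For the converse, sample $P_j$ conditionally on the observed~$P'_j$. In both cases the two instances are processed in the same random order. Let $A_i$ be the sum of $P_k-p_k$ over the small jobs among the first~$i$ jobs of this order. By~\eqref{eq:max}, the two completion times of any job differ by at most
\[
2\max_i|A_i|+\sum_{k\text{ large}}|P_k-P'_k|.
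\]
Each job is selected before its processing time is seen, so $(A_i)$ is a martingale. Since $\E[A_n^2]\leq\Delta\sum_{k\text{ small}}p_k^2\leq\Delta\delta$, Doob's inequality gives $\E[\max_i|A_i|]\leq2\sqrt{\Delta\delta}$. For large~$k$ we have $|P_k-P'_k|\leq\delta^2+\delta P_k^2$. The sum over large jobs thus has expectation at most $\delta+\delta(1+\Delta)$.
\end{proof}

We describe policies for $I'$ by decision trees of constant size, a device known from the stochastic knapsack problem~\cite{BGK11}. A \emph{plan} is a rooted tree with two kinds of inner nodes. A \emph{slot node} has one outgoing edge, of length~$\delta^2$. A node \emph{labeled} with a large job~$k$ has one outgoing edge of each length $\delta^2,2\delta^2,\dots,1/\delta$. Every path from the root to a leaf contains exactly $3/\delta^2$ slot nodes and each label exactly once. Let $t(v)$ be the distance of node~$v$ from the root. The processing times $P'_k$ of the large jobs select a random path, whose expected length is at most~$5$. The number of plans is bounded by a function of~$\delta$.

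For a given plan we set up an LP in variables $x_j(v)\in[0,1]$, the fraction of job~$j$ processed before node~$v$. These variables are $0$ at the root and $1$ at the leaves. For every edge from a node~$v$ to a child~$u$ we require:
\begin{enumerate}
\item[(a)] $x_j(v)\leq x_j(u)$ for all~$j$, and $x_j(u)=0$ if $t(v)<r_j$;
\item[(b)] $x_j(u)\geq x_k(u)$ for all $j\prec k$;
\item[(c)] if $v$ has label~$k$, then $x_k(v)=0$, $x_k(u)=1$, and $x_j(u)=x_j(v)$ for $j\neq k$;
\item[(d)] if $v$ is a slot node, then $\sum_{j\text{ small}}p_j(x_j(u)-x_j(v))\leq\delta^2$.
\end{enumerate}
Let $T_j(\alpha):=t(u)$ for the first node~$u$ on the random path with $x_j(u)\geq\alpha$. We minimize
\[
Z:=\sum_jw_j\,\E\Bigl[\int_0^1T_j(\alpha)\dd\alpha\Bigr].
\]
This is linear in~$x$, as the integral is the sum of $t(u)(x_j(u)-x_j(v))$ over the edges $(v,u)$ of the path. We solve the LP for every plan and keep a plan and a solution~$x$ with smallest~$Z$.

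\begin{lemma}\label{lem:plan}
$Z\leq\OPT'+2\delta\,w(N)$.
\end{lemma}

\begin{proof}
Take an optimal deterministic policy for~$I'$. Delay its whole schedule by~$\delta^2$. Whenever a large job is about to start, further delay it and everything after it until the next multiple of~$\delta^2$. The total delay is at most $\delta^2+\delta$. Cut the time outside large jobs into intervals of length~$\delta^2$. This time amounts to at most $2+\delta+\delta^2\leq3$, and we pad it to~$3$ at the end.

At any moment, the decisions of the policy depend only on the lengths of the completed large jobs. The intervals and the large jobs therefore form a plan. Let $x_j(v)$ be the fraction of~$j$ processed by time $t(v)$. Conditions (a)--(d) hold; for~(a), note that no job starts before $r_j+\delta^2$. Finally, $T_j(\alpha)$ exceeds the original completion time of~$j$ by at most $2\delta^2+\delta\leq2\delta$.
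\end{proof}

The solution~$x$ may work on a job before its predecessors are complete. We now repair this with extra speed. The repair cannot be based on a list of LP completion times, because these depend on parts of the path that are not yet known.

\begin{lemma}\label{lem:fast}
For every rational $\alpha\in(0,1]$ one can compute a policy for $I'$ that respects release dates and precedence constraints and completes every job~$j$ by time $T_j(\alpha)$. It processes small jobs preemptively at speed $1/\alpha$, and large jobs without interruption at regular speed.
\end{lemma}

\begin{proof}
The policy follows the plan and runs each large job at its node. For small jobs put $y_j(v):=\min\{1,x_j(v)/\alpha\}$. An \emph{upper set} is a set of small jobs that contains all small successors of its members. Starting with $z=0$ at the root, we define the fraction $z_j(v)$ of each small job that the policy has processed before~$v$. We maintain two properties. First, if $z_k(v)>0$, then $z_j(v)=1$ for all small $j\prec k$. Second,
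\begin{equation}\label{eq:upper}
\sum_{j\in U}p_jz_j(v)\leq\sum_{j\in U}p_jy_j(v)\qquad\text{for all upper sets $U$,}
\end{equation}
with equality for the set of all small jobs.

Below a labeled node neither $y$ nor $z$ changes. Let $u$ be the child of a slot node~$v$. Start from $z(u):=z(v)$, which satisfies the inequalities~\eqref{eq:upper} at~$u$ because $y(u)\geq y(v)$. Go through the small jobs~$k$ in an order extending~$\prec$, and raise $z_k(u)$ as far as $z_k(u)\leq1$ and these inequalities allow. Each step is a minimum cut computation~\cite{Pic76}.

If $z_k(u)$ stays below~$1$, then $k$ lies in a tight upper set, so no successor of~$k$ is raised. This gives the first property. The slack in~\eqref{eq:upper} is a nonnegative modular function on the lattice of upper sets, so the union of all tight upper sets is tight. Outside this union, $z_k(u)=1\geq y_k(u)$. Hence the set of all small jobs is tight, which gives the second property.

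The work added in this step is $\sum_jp_j(y_j(u)-y_j(v))$, which is at most $\delta^2/\alpha$ by~(d). At speed $1/\alpha$ it fits into $[t(v),t(u)]$, and we process it in the order in which it was added.

By~(b), the small jobs with $y_j(u)=0$ form an upper set, so they have $z_j(u)=0$. Thus a small job~$j$ is processed in $[t(v),t(u)]$ only if $x_j(u)>0$. It is then released by~(a), and its large predecessors are complete by (b) and~(c). The small jobs with $y_j(u)<1$ also form an upper set. Subtracting its inequality from the equation for all small jobs shows that $y_j(u)=1$ implies $z_j(u)=1$. So every small job~$j$ is complete at time $T_j(\alpha)$. A large job finishes exactly at $T_j(\alpha)$. By (a)--(c) it is released at its node~$v$, and all its predecessors~$k$ have $x_k(v)=1$ and are therefore complete.
\end{proof}

\section{Returning to regular speed}
\label{sec:slow}

In this section we turn the \emph{fast policy} of Lemma~\ref{lem:fast} into a nonpreemptive policy on the regular machine. We use job-dependent $\alpha$-points~\cite{GQSSW02}, so that the many partially processed jobs of the fast policy average out.

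Let $q$ be the smallest prime that is at least $n$ and $1/\delta$. Draw $a,b\in\{0,\dots,q-1\}$ independently and uniformly, and put $\alpha_j:=(1+((a+bj)\bmod q))/q$. These numbers are pairwise independent and uniform on $\{1/q,\dots,1\}$. The \emph{point} of a small job~$j$ is the first time at which the fast policy has processed an $\alpha_j$-fraction of it. The point of a large job is its completion time under the fast policy.

We process the jobs of $I'$ in the order of their points, and denote the completion times by~$C'_j$. Distinct jobs have distinct points, and the order respects~$\prec$ because the fast policy does. The order up to and including the next large job depends only on the lengths of the earlier large jobs. So this is a valid policy.

\begin{lemma}\label{lem:slow}
For fixed $\alpha$ and fixed processing times of the large jobs, every job~$j$ satisfies $\E[C'_j]\leq T_j(\alpha)/\alpha+4/m$.
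\end{lemma}

\begin{proof}
Let $W(s)\leq1$ be the amount of work on small jobs that the fast policy has done by time~$s$. Let $\widetilde W(s)$ be the total length of the small jobs with point at most~$s$, and put $D:=\sup_s|\widetilde W(s)-W(s)|$.

For fixed~$s$, the mean of $\widetilde W(s)$ is within $1/q\leq\delta$ of $W(s)$. By pairwise independence its variance is at most $\frac14\sum_{k\text{ small}}p_k^2\leq\delta/4$. Hence $\E[(\widetilde W(s)-W(s))^2]\leq\delta$. The function $W$ is continuous, so we can choose times $s_1\leq\dots\leq s_m$ at which it reaches the fractions $1/m,2/m,\dots,1$ of its final value. Both functions are nondecreasing, start at~$0$, and have the same final value. Therefore
\[
\E[D]\leq\frac1m+\E\bigl[\max_i|\widetilde W(s_i)-W(s_i)|\bigr]\leq\frac1m+\sqrt{m\delta}=\frac2m.
\]

Let $\ell$ attain the maximum in~\eqref{eq:max} for job~$j$. Let $s\geq r_\ell$ be the point of~$\ell$ if $\ell$ is small, and its start time under the fast policy otherwise. Put $T:=T_j(\alpha)$ and consider the jobs from $\ell$ to~$j$ in our order. The fast policy runs the large ones among them within $[s,T]$. The small ones have their points in $[s,T]$, so their total length is at most $W(T)-W(s)+2D$. The fast policy does at most $(T-s)/\alpha$ units of work in $[s,T]$. Thus
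\[
C'_j\leq s+\frac{T-s}\alpha+2D\leq\frac T\alpha+2D.\qedhere
\]
\end{proof}

It remains to choose the speed. We use a discrete version of the density $2\alpha$, in the manner of the random stretching in~\cite{SS97}: independently of $a$ and~$b$, let $\alpha=i/q$ with probability $2i/(q(q+1))$ for $i=1,\dots,q$. On every path $T_j$ is nondecreasing, so the expectation of $T_j(\alpha)/\alpha$ over~$\alpha$ is
\[
\frac2{q+1}\sum_{i=1}^qT_j(i/q)\leq2\int_0^1T_j(\gamma)\dd\gamma+\frac2q\,T_j(1).
\]
Recall that $\E[T_j(1)]\leq5$. By Lemma~\ref{lem:slow}, the expected cost on $I'$ is therefore at most $2Z+(10\delta+4/m)\,w(N)$. Each of the $q^3$ choices of $(\alpha,a,b)$ gives a deterministic policy, whose cost on $I'$ we compute by summing over the leaves of the plan. We take the best one and run it on~$I$. By Lemma~\ref{lem:plan} and two applications of Lemma~\ref{lem:simplify}, its cost is at most
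\[
2\,\OPT+(3\zeta+14\delta+4/m)\,w(N)=2\,\OPT+O\Bigl(\frac{1+\Delta}m\Bigr)w(N).
\]
If the distributions of the $P'_k$ are known only approximately, we replace each by a rational distribution on the same values within total variation distance~$\delta^4$. All completion times in $I'$ are at most $2+\delta^{-2}$, so this changes the cost of any policy by $O(\delta)\,w(N)$. Choosing $m$ of order $(1+\Delta)/\eta$ and applying Lemma~\ref{lem:decomp} completes the proof of Theorem~\ref{thm:main}.

\section{The price of unbounded variability}
\label{sec:hardness}

We use the case of three layers in the hypothesis of Bazzi and Norouzi-Fard~\cite{BN15}. The case of two layers follows from the conjecture of Bansal and Khot~\cite{BK09}.

\begin{hypothesis}\label{hyp}
Let $\delta>0$ and an integer $Q>1$ be fixed. Given a graph with layers $V_1,V_2,V_3$ of $\nu$ vertices each and edges between consecutive layers, it is NP-hard to distinguish between the following cases.

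\emph{Yes:} Each $V_i$ has a partition into sets $V_{i,1},\dots,V_{i,Q}$ of size at least $(1-\delta)\nu/Q$ such that every edge between $V_{i,q}$ and $V_{i+1,q'}$ has $q\leq q'$.

\emph{No:} Any two sets of at least $\delta\nu$ vertices in consecutive layers are joined by an edge.
\end{hypothesis}

Jansen and Ohnesorge~\cite{JO26} recently proved a hardness result of this type unconditionally, in the form needed for makespan scheduling. We do not rely on it.

\begin{theorem}\label{thm:hard}
Assume Hypothesis~\ref{hyp} and $\mathrm P\neq\mathrm{NP}$. Then there is no $\rho$-approximation algorithm with $\rho<1+2/\sqrt3$, even if every $P_j$ takes at most two values.
\end{theorem}

\begin{proof}
Let $Q$ be large and $\delta:=1/Q$. Put $b:=1/\sqrt3$, $a:=1-b$, and $\tau:=b-a$; rounding $b$ to a rational number affects only the terms $O(\delta)$ below. Every vertex becomes a job released at time~$0$, and every edge becomes a precedence constraint from the lower layer to the higher one. Jobs in $V_1$ have weight~$0$. They take time~$Q$ with probability $a/(Q\nu)$ and no time otherwise. Jobs in $V_2$ have weight~$0$ and length $b/\nu$. Jobs in $V_3$ have weight $1/\nu$ and length $\delta/\nu$. We add $Q$ \emph{urgent} jobs of weight $\tau/(aQ)$ and length~$\delta^2$, released at $\tau/Q,2\tau/Q,\dots,\tau$.

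In the Yes case, process $V_{1,q},V_{2,q},V_{3,q}$ in round $q=1,\dots,Q$. Insert each urgent job~$j$ after the first round~$q$ with $(1-\delta)bq/Q\geq r_j$. The jobs of $V_2$ alone ensure that the machine is never idle, so round~$q$ ends at expected time $q/Q+O(\delta)$. The jobs in $V_3$ thus contribute $\frac12+O(\delta)$ to the cost, and urgent jobs have $\E[C_j]\leq r_j/b+O(\delta)$. Hence
\begin{equation}\label{eq:yes}
\OPT\leq\frac12+\frac{\tau^2}{2ab}+O(\delta)=\frac{3\sqrt3-3}4+O(\delta).
\end{equation}

Now take any deterministic policy, in either case, and run it once with all jobs of $V_1$ taking no time. For $j\notin V_1$, let $c_j$ be the completion time of~$j$ in this run, and let $k_j$ be the number of jobs of $V_1$ processed before it. This run occurs with probability at least $1-\delta$. With probability at least $(1-\delta)k_ja/(Q\nu)$, exactly one job of $V_1$ is long and it is one of those $k_j$ jobs, in which case $C_j\geq Q$. So the cost of the policy is at least $(1-\delta)\Phi$, where
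\[
\Phi:=\sum_{j\notin V_1}w_j\bigl(c_j+ak_j/\nu\bigr).
\]

In the No case, consider the step of this run at which the number of unprocessed jobs of $V_1$ drops below $\delta\nu$, and let $\sigma$ be its time. Fewer than $\delta\nu$ jobs of $V_2$ precede this step. Likewise, fewer than $\delta\nu$ jobs of $V_3$ are processed while at least $\delta\nu$ jobs of $V_2$ remain. So all but $\delta\nu$ jobs of $V_3$ have $c_j\geq\sigma+(1-2\delta)b$ and $k_j\geq(1-\delta)\nu$. Every urgent job has $c_j\geq r_j$. Those released after~$\sigma$ have $k_j\geq(1-\delta)\nu$ and total weight at least $(\tau-\sigma)^+/a$. Therefore
\begin{equation}\label{eq:no}
\frac{\Phi}{1-O(\delta)}\geq\sigma+1+\frac{\tau^2}{2a}+(\tau-\sigma)^+\geq1+\tau+\frac{\tau^2}{2a}=\frac{3+\sqrt3}4.
\end{equation}
The ratio of the constants in~\eqref{eq:no} and~\eqref{eq:yes} is $1+2/\sqrt3$. For large~$Q$, computing $\Phi$ for the output of a $\rho$-approximation algorithm thus distinguishes the two cases.
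\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

For bounded variability, Theorem~\ref{thm:main} determines the approximation threshold under the conjecture of~\cite{BK09}, although the running time grows very quickly with $\Delta$ and $1/\varepsilon$. For arbitrary distributions our results leave a gap between $2.154$ and $2.619$. By Corollary~\ref{cor:gap}, a better algorithm needs a stronger lower bound than $V_N(0)$. The instance in Section~\ref{sec:hardness} hides all work that could fill idle time behind jobs that rarely take any time. We have not found a more harmful arrangement, which suggests the following.

\begin{conjecture}
For every $\varepsilon>0$, the problem with arbitrary explicitly given distributions has a $(1+2/\sqrt3+\varepsilon)$-approximation algorithm.
\end{conjecture}

\end{document}
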